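# The possible limits of Bloch eigenvalues in high-contrast periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Vanninathan found a fibre-reinforced medium whose first Bloch eigenvalue has a discontinuous limit. We determine all limit dispersion relations of equi-coercive periodic conductivities, with no upper bound and no assumption on the geometry. Every such medium of period ε is within O(ε) of a symmetric Lévy generator, in the norm-resolvent sense and band by band, with an absolute constant. In dimension d ≥ 3, every pointwise limit of the resulting symbols is attained by two-phase isotropic media. The discontinuities can be dense, or of full Hausdorff dimension. For the fibre medium we obtain uniform asymptotics of all bands across the discontinuity. In dimension two we prove that the classical homogenization error estimates hold with constants independent of the contrast.

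## 1. Setting and known results

Let $Y=(0,2\pi)^d$ and $\varepsilon\in\{1,\frac12,\frac13,\dots\}$. Let $\mathcal A_\varepsilon$ be the set of bounded, measurable, real symmetric, $\varepsilon Y$-periodic matrix fields $a\ge I$. No common upper bound is imposed. A lower bound $\alpha I$ reduces to this case by scaling.

Put $L_a=-\operatorname{div}(a\nabla)$ on $L^2(\mathbb R^d)$. As in [BV], let $\lambda_1^a(\eta)\le\lambda_2^a(\eta)\le\cdots$ be its eigenvalues on functions $u$ for which $e^{-i\eta\cdot x}u$ is $Y$-periodic.

Let $\mathbb T_\varepsilon=\mathbb R^d/2\pi\varepsilon\mathbb Z^d$, with mean value $\langle\cdot\rangle$ and norm $\|v\|^2=\langle|v|^2\rangle$. Let $H_\xi$ be the operator of the form
$$h_\xi[v]=\big\langle a(\nabla+i\xi)v\cdot\overline{(\nabla+i\xi)v}\big\rangle,\qquad v\in H^1(\mathbb T_\varepsilon).$$
Its lowest eigenvalue $\mu_a(\xi)$ is the first Bloch eigenvalue for the cell $\varepsilon Y$, and
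$$\lambda_1^a(\eta)=\min_{k\in\mathbb Z^d}\mu_a(\eta+k).$$
The homogenized matrix $q_a\ge I$ is given by $q_a\xi\cdot\xi=\min_X\langle a(\xi+\nabla X)\cdot(\xi+\nabla X)\rangle$, over real $X\in H^1(\mathbb T_\varepsilon)$. The test functions $v=e^{iX}$ show that
$$\mu_a(\xi)\le q_a\xi\cdot\xi.\tag{1}$$

We call $m:\mathbb R^d\to[0,\infty]$ a **limit dispersion relation** if $\mu_{a_n}\to m$ pointwise for some $a_n\in\mathcal A_{\varepsilon_n}$ with $\varepsilon_n\to0$.

**Previous results.**

1. The main theorem of Briane and Vanninathan [BV, Theorem 3.1] concerns $d=3$ and fibres parallel to $e_3$, of radius $\varepsilon r_\varepsilon$ and conductivity $\beta_\varepsilon$, in a matrix of conductivity 1. If $(2\pi\varepsilon^2|\ln r_\varepsilon|)^{-1}\to\gamma\in(0,\infty)$ and $\beta_\varepsilon r_\varepsilon^2\to\infty$, then
$$\lambda_1(\eta)\to\gamma+\operatorname{dist}(\eta,\mathbb Z^3)^2\qquad(\eta_3\notin\mathbb Z).\tag{2}$$
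Nonlocal effects in this geometry go back to [FK, BB].

2. For $d=2$, [BV, Theorems 2.1 and 2.2] show that $\lambda_1$ has the classical limit when $q_{a_n}$ converges. They also show that the fourth-order Burnett coefficient tends to zero, under an $L^1$ bound and a weighted Poincaré condition. Locality of two-dimensional Γ-limits is proved in [BC, BBC].

3. Camar-Eddine and Seppecher [CS] proved that, on a bounded domain in dimension $d\ge3$, the Mosco closure of the diffusion functionals is the set of Dirichlet forms. Their coefficients are not required to be periodic. Moreover, Mosco convergence determines a Fourier symbol only almost everywhere, so it cannot detect a discontinuity such as the one in (2).

4. For bounded contrast, $O(\varepsilon)$ norm-resolvent estimates are due to Birman and Suslina [BS]. Quantitative high-contrast results include [CC, CKS, FJ, CK]. They concern prescribed geometries or prescribed forms of degeneration. They also treat soft phases, which are excluded here.

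To my knowledge, neither a classification of the limits of Bloch eigenvalues nor error estimates uniform over $\mathcal A_\varepsilon$ were known.

## 2. New results

Put $R(t)=1/(1+t)$, with $R(\infty)=0$, and $Z_\varepsilon=[-\frac1{2\varepsilon},\frac1{2\varepsilon})^d$. For a Borel function $m\ge|\xi|^2$, define
$$\operatorname{err}(a,m)=\sup_{\xi\in Z_\varepsilon}|R(\mu_a(\xi))-R(m(\xi))|.$$
Let $\Lambda_j[m](\eta)$ be the $j$-th smallest of the numbers $m(\eta+k)$, $k\in\mathbb Z^d$. Write $m(D)$ for the Fourier multiplier with symbol $m$. Finally, let $\mathcal N$ be the convex cone of functions
$$\psi(\xi)=\int_{\mathbb R^d}(1-\cos\xi\cdot z)\,d\nu(z),\qquad \nu\text{ a finite nonnegative measure}.$$

**Theorem 1 (approximation and realization).**

(i) *For every $d$, $\varepsilon$ and $a\in\mathcal A_\varepsilon$, there is $\psi\in\mathcal N$ such that $m=|\xi|^2+\psi$ satisfies $\operatorname{err}(a,m)\le8\varepsilon$ and*
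$$\sup_{j,\eta}|R(\lambda_j^a(\eta))-R(\Lambda_j[m](\eta))|\le12\varepsilon,\qquad \|(L_a+1)^{-1}-(m(D)+1)^{-1}\|\le20\varepsilon.$$

(ii) *Conversely, let $d\ge3$ and $\psi\in\mathcal N$. There are two-phase media*
$$a^\varepsilon=\big(1+(\beta_\varepsilon-1)1_{\omega_\varepsilon}\big)I\in\mathcal A_\varepsilon,\qquad|\omega_\varepsilon\cap Y|\to0,\tag{3}$$
*such that $\operatorname{err}(a^\varepsilon,|\xi|^2+\psi)\to0$ as $\varepsilon\to0$.*

Let $\mathcal X$ be the set of functions that are, at every point, limits
$$\chi(\xi)=\lim_n\int\cos(\xi\cdot z)\,dP_n(z),$$
where the $P_n$ are probability measures with $P_n(K)\to0$ for every compact $K$.

**Theorem 2 (classification).** *Let $d\ge3$, $m:\mathbb R^d\to[0,\infty]$ and $\psi=m-|\xi|^2$. The following are equivalent.*

(a) *$m$ is a limit dispersion relation.*

(b) *$\psi$ is the pointwise limit of a sequence in $\mathcal N$.*

(c) *$\mu_{a^\varepsilon}\to m$ pointwise for a family of the form (3).*

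*If $m$ is finite on a set of positive measure, they are also equivalent to each of the following.*

(d) *There are a symmetric matrix $Q\ge I$, a measure $\nu\ge0$ with $\int\min(1,|z|^2)\,d\nu<\infty$, a number $\gamma\ge0$ and $\chi\in\mathcal X$ such that*
$$m(\xi)=Q\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,d\nu(z)+\gamma\big(1-\chi(\xi)\big)\quad\text{for all }\xi.\tag{4}$$

(e) *$\psi$ is locally bounded and of Baire class one, and $\int\psi\,d\sigma\le0$ for every compactly supported real measure $\sigma$ satisfying $\int(1-\cos\xi\cdot z)\,d\sigma(\xi)\le0$ for all $z$.*

*Along any sequence as in (a), $\lambda_j^{a_n}(\eta)\to\Lambda_j[m](\eta)$ for all $j$ and $\eta$.*

The limit (2) corresponds to $Q=I$, $\nu=0$, $\chi=1_{\{\xi_3=0\}}$.

Theorem 1 applies even when $\mu_{a_n}$ does not converge. In particular, for $d\ge3$, Theorem 1 and Lemma 6 below show that the pointwise limits of $\lambda_1^{a_n}$ alone are exactly the pointwise limits of sequences $\Lambda_1[|\xi|^2+\psi_n]$ with $\psi_n\in\mathcal N$.

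**Corollary 3 (the possible anomalies).** *Let $d\ge3$.*

(i) *A finite limit dispersion relation $m$ differs by at most $\gamma$ from the continuous function $m_0=m+\gamma\chi$. The set $\{m\ne m_0\}$ is null for every finite positive measure whose Fourier transform vanishes at infinity. In particular, it is Lebesgue-null and meets every sphere in a set of zero surface measure.*

(ii) *Such an $m$ is continuous everywhere if and only if it is continuous at $0$, if and only if $\gamma=0$. This holds whenever $q_{a_n}$ is bounded, hence whenever $a_n$ is bounded in $L^1(Y)$.*

(iii) *For each of the following properties, there is a family (3) such that $\lambda_1^{a^\varepsilon}$ converges everywhere to a bounded function with that property:*

- *its discontinuity set is exactly $\mathbb Z^d$;*
- *its discontinuity set is exactly $\mathbb Q^d$;*
- *its discontinuity set has Hausdorff dimension $d$;*
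- *it is continuous, but nowhere differentiable in $(-\frac12,\frac12)^d$.*

For the medium of [BV] itself, we strengthen (2) as follows.

**Theorem 4 (fibres).** *Let $d=3$. Let $a$ be the fibre medium with one fibre per cell, of radius $\varepsilon r$ with $r<\frac12$, and of any conductivity $\beta\ge1$. Put*
$$\gamma_\varepsilon=\frac1{2\pi\varepsilon^2|\ln r|},\qquad\kappa=\frac{(\beta-1)r^2}{4\pi},\qquad m_\varepsilon(\xi)=|\xi|^2+\frac{\gamma_\varepsilon\kappa\xi_3^2}{\gamma_\varepsilon+\kappa\xi_3^2}.$$
*If $\gamma_\varepsilon\le\Gamma$, then, with $C$ depending only on $\Gamma$,*
$$\sup_{j,\eta}|R(\lambda_j^a(\eta))-R(\Lambda_j[m_\varepsilon](\eta))|+\|(L_a+1)^{-1}-(m_\varepsilon(D)+1)^{-1}\|\le C\varepsilon.$$

Letting $\gamma_\varepsilon\to\gamma$ and $\kappa\to\infty$ recovers (2). The theorem also covers all bands and the excluded planes $\eta_3\in\mathbb Z$. It shows that the jump forms in a layer of width $\kappa^{-1/2}$. For fixed $\kappa$, the symbol is that of the nonlocal limit in [FK, BB]. The uniform estimate is the new part.

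**Theorem 5 (dimension two).** *There is an absolute constant $C$ such that, for $d=2$, every $\varepsilon$ and every $a\in\mathcal A_\varepsilon$,*
$$0\le\frac1{\mu_a(\xi)}-\frac1{q_a\xi\cdot\xi}\le C\varepsilon^2\qquad(\xi\in Z_\varepsilon\setminus\{0\}).\tag{5}$$
*Consequently,*
$$\sup_{j,\eta}|R(\lambda_j^a(\eta))-R(\lambda_j^{q_a}(\eta))|\le C\varepsilon^2,\qquad\|(L_a+1)^{-1}-(L_{q_a}+1)^{-1}\|\le C\varepsilon.$$
*The quartic (Burnett) term $\mathbb D_a(\eta)$ in the Taylor expansion of $\lambda_1^a$ at $0$ satisfies*
$$0\le-\mathbb D_a(\eta)\le C\varepsilon^2(q_a\eta\cdot\eta)^2.$$

Thus, for $d=2$, the limit dispersion relations are exactly the pointwise limits of quadratic forms $\ge|\xi|^2$, and the restriction $d\ge3$ in Theorem 2 is necessary. The last estimate replaces both hypotheses of [BV] for the Burnett coefficient by boundedness of $q_a$, and gives a rate.

## 3. Proof of Theorem 1(i)

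### Reduction to the first band

Let $\Pi v=\langle v\rangle$, and write $v=\sum_kv_ke^{ik\cdot x/\varepsilon}$. Since $a\ge I$, we have $h_\xi[v]\ge\sum_k|\xi+k/\varepsilon|^2|v_k|^2$. For $\xi\in Z_\varepsilon$, this gives
$$\mu_a(\xi)\ge|\xi|^2,\qquad\|v-\Pi v\|^2\le4\varepsilon^2h_\xi[v].\tag{6}$$
Projection onto constants is the usual threshold argument [BS]. The following form of it needs no upper bound on $a$.

**Lemma 6.** *For every Borel function $m\ge|\xi|^2$,*
$$\sup_{j,\eta}|R(\lambda_j^a(\eta))-R(\Lambda_j[m](\eta))|\le\operatorname{err}(a,m)+4\varepsilon^2,$$
$$\|R(L_a)-R(m(D))\|\le\operatorname{err}(a,m)+12\varepsilon.$$

*Proof.* Decomposing under translations by $2\pi\varepsilon\mathbb Z^d$, the numbers $\lambda_j^a(\eta)$ are the eigenvalues of $\bigoplus H_\xi$, where $\xi$ runs over $(\eta+\mathbb Z^d)\cap Z_\varepsilon$. By (6), every eigenvalue of $H_\xi$ except the first is at least $1/(4\varepsilon^2)$. The values of $m$ outside $Z_\varepsilon$ obey the same bound. The first estimate follows because decreasing rearrangement is 1-Lipschitz in the supremum norm.

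Let $\xi\in Z_\varepsilon$ and $G=(H_\xi+1)^{-1}$. Since $h_\xi[Gf]\le\|f\|^2$, (6) gives $\|(1-\Pi)G\|\le2\varepsilon$. Hence $\|G-\Pi G\Pi\|\le4\varepsilon$. Now $\Pi G\Pi$ is a nonnegative multiple of $\Pi$, and $\|G\|=R(\mu_a(\xi))$. Therefore
$$\|G-R(\mu_a(\xi))\Pi\|\le8\varepsilon.$$
In the Floquet decomposition over $Z_\varepsilon$, the fibre of $R(L_a)$ is $G$. The fibre of $R(m(D))$ is diagonal, with entries $R(m(\xi+k/\varepsilon))$, so it is within $4\varepsilon^2$ of $R(m(\xi))\Pi$. This proves the second estimate. ∎

### A cell formula

Put $b=a-I\ge0$ and define
$$e_\xi[v]=\|\nabla v\|^2+\big\langle b(\nabla+i\xi)v\cdot\overline{(\nabla+i\xi)v}\big\rangle,\qquad\phi_a(\xi)=\min_{\langle v\rangle=1}e_\xi[v].$$

**Lemma 7.** $\operatorname{err}(a,|\xi|^2+\phi_a)\le6\varepsilon$.

*Proof.* At $\xi=0$, both $\mu_a$ and $\phi_a$ vanish. Fix $\xi\in Z_\varepsilon\setminus\{0\}$ and write $\mu=\mu_a(\xi)$, $\phi=\phi_a(\xi)$. Let $p=\min_{\langle v\rangle=1}h_\xi[v]$, so that $p\ge\mu$. For a normalized ground state $v$, (6) gives
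$$1=|\langle v\rangle|^2+\|v-\Pi v\|^2\le\mu/p+4\varepsilon^2\mu.$$
Thus $0\le R(\mu)-R(p)\le1/\mu-1/p\le4\varepsilon^2$.

Put $\tau=2\varepsilon|\xi|+\varepsilon^2|\xi|^2$. If $\langle v\rangle=1$, then
$$\big|h_\xi[v]-|\xi|^2-e_\xi[v]\big|=\Big|\sum_{k\ne0}\big(|\xi+k/\varepsilon|^2-|k/\varepsilon|^2\big)|v_k|^2\Big|\le\tau\|\nabla v\|^2\le\tau e_\xi[v].$$
Hence $|p-|\xi|^2-\phi|\le\tau\phi$. (When $\tau>1$, the lower bound follows from $p\ge|\xi|^2$.) Therefore
$$|R(p)-R(|\xi|^2+\phi)|\le\frac{\tau}{1+|\xi|^2}\le2\varepsilon.\qquad∎$$

### The Lévy symbol

Let $E_\xi$ be the operator of the form $e_\xi$, and put $s=1/\varepsilon$. Define
$$\psi(\xi)=\min_v\big(e_\xi[v]+s\|v-1\|^2\big)=s\big(1-g(\xi)\big),\qquad g(\xi)=s\big\langle(E_\xi+s)^{-1}1\big\rangle.$$
The function $g$ is real and continuous, and $g(0)=1$.

*Step 1: $\psi\in\mathcal N$.* For $\delta>0$, consider on $H^1(\mathbb R^d_x\times\mathbb T_{\varepsilon,y})$ the form
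$$\mathcal E_\delta[U]=\int_{\mathbb R^d}\Big\langle\delta|\nabla_xU|^2+|\nabla_yU|^2+b(y)(\nabla_x+\nabla_y)U\cdot\overline{(\nabla_x+\nabla_y)U}\Big\rangle dx.$$
Its coefficients are real, symmetric, bounded and uniformly elliptic. Let $f(x)>0$ be the Gaussian with $\hat f=e^{-\delta|\xi|^2}$. The solution $U$ of
$$\mathcal E_\delta(U,V)+s(U,V)=s(f,V)\quad\text{for all }V$$
is real. Testing with its negative part shows that $U\ge0$.

Taking the Fourier transform in $x$, we find that the nonnegative function $x\mapsto\langle U(x,\cdot)\rangle$ has transform
$$g_\delta(\xi)=e^{-\delta|\xi|^2}\,s\big\langle(E_\xi+\delta|\xi|^2+s)^{-1}1\big\rangle.$$
A nonnegative $L^2$ function with bounded Fourier transform is integrable, as one sees by testing against wide Gaussians. So the continuous function $g_\delta$ is positive definite. Its pointwise limit $g$, as $\delta\to0$, is positive definite too. By Bochner's theorem, $g(\xi)=\int\cos(\xi\cdot z)\,dP(z)$ for a probability measure $P$. Hence $\psi\in\mathcal N$, with $\nu=sP$.

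*Step 2: comparison with $\phi_a$.* Let
$$\tilde\phi=\min_{\langle v\rangle=1}\big(e_\xi[v]+s\|v-1\|^2\big).$$
Poincaré's inequality $\|v-\Pi v\|\le\varepsilon\|\nabla v\|$ gives $\phi_a\le\tilde\phi\le(1+\varepsilon)\phi_a$. Minimizing first over functions of a given mean $c$, we get
$$\psi=\min_{c\in\mathbb C}\big(|c|^2\tilde\phi+s|c-1|^2\big)=\frac{s\tilde\phi}{s+\tilde\phi}.$$
Thus $\tilde\phi-\psi=\varepsilon\tilde\phi\psi$. Each of the replacements $\phi_a\to\tilde\phi$ and $\tilde\phi\to\psi$ therefore changes $R(|\xi|^2+\cdot)$ by at most $\varepsilon$.

Lemma 7 now gives $\operatorname{err}(a,|\xi|^2+\psi)\le8\varepsilon$, and Lemma 6 gives the other two estimates. ∎

## 4. Proof of Theorem 1(ii)

We join pairs of small balls by long thin wires. Producing nonlocal interactions through thin conducting connections is an idea of [FK, CS], and the balls have the critical size of [CM]. Here the wires wind around the period torus, which makes the medium exactly periodic.

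Every element of $\mathcal N$ is a locally uniform limit of finite sums
$$\psi(\xi)=\sum_{j=1}^Jc_j(1-\cos\xi\cdot z_j),\qquad c_j>0.$$
All the symbols involved dominate $|\xi|^2$, so locally uniform convergence implies uniform convergence after applying $R$. By Lemma 7 and a diagonal argument, it suffices to treat one such finite sum and to construct media (3) with $\phi_{a^\varepsilon}\to\psi$ locally uniformly.

Below, $\varepsilon$ is small, and $O(\cdot)$ and $o(\cdot)$ are uniform for $\xi$ in bounded sets. Rescale to $\mathbb T=\mathbb T_1$ and put $\theta=\varepsilon\xi$. If $\omega\subset\mathbb T$ is the rescaled conducting phase, then
$$\varepsilon^2|Y|\,\phi_{a^\varepsilon}(\xi)=\min_{\langle v\rangle=1}\Big(\int_{\mathbb T}|\nabla v|^2+(\beta_\varepsilon-1)\int_\omega|(\nabla+i\theta)v|^2\Big).\tag{7}$$

**Step 1: balls and wires.** Fix $2J$ points $y_j^\pm$ and $\rho>0$ such that the closed balls $\overline B(y_j^\pm,\rho)$ are disjoint and lie in $Y$. Put $k_d=(d-2)|S^{d-1}|$. The capacity of a ball of radius $r$ in the concentric ball of radius $\rho$ is $k_d/(r^{2-d}-\rho^{2-d})$. Choose $r_j>0$ and $n_j\in\mathbb Z^d$ with
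$$k_dr_j^{d-2}=c_j\varepsilon^2|Y|,\qquad2\pi\varepsilon n_j=z_j+O(\varepsilon).$$
In $\mathbb R^d$, set $B_j^-=\overline B(y_j^-,r_j)$ and $B_j^+=\overline B(y_j^++2\pi n_j,r_j)$.

Join $\partial B_j^-$ to $\partial B_j^+$ by a smooth arc $\Gamma_j$ that otherwise avoids all $2\pi\mathbb Z^d$-translates of all these balls. Since $d\ge3$, a small perturbation into general position makes the projections of the arcs to $\mathbb T$ simple and pairwise disjoint.

The sets $K_j=B_j^-\cup\Gamma_j\cup B_j^+$ are then compact and connected, and all the sets $K_j+2\pi k$ are pairwise disjoint. Fix bounded open neighbourhoods $U_j\supset K_j$ with the same disjointness property.

**Step 2: a test function.** Let $W_j^\pm$ be the capacitary potential of $B(y_j^\pm,(1+\varepsilon)r_j)$ in $B(y_j^\pm,\rho)$, extended by zero. Then
$$\int|\nabla W_j^\pm|^2=\varepsilon^2|Y|(c_j+o(1)),\qquad\|W_j^\pm\|_{L^2}=O(\varepsilon).$$
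Put $t_j=(1+e^{i\xi\cdot z_j})/2$ and $f_j(y)=t_je^{-i\theta\cdot y}$. Define a periodic function by setting, on $Y$,
$$v_0(y)=1+\sum_j\Big(W_j^-(y)\big(f_j(y)-1\big)+W_j^+(y)\big(f_j(y+2\pi n_j)-1\big)\Big).$$
It equals $f_j$ near $B_j^\pm$. On $Y$ we have
$$f_j(y)=t_j+O(\varepsilon),\qquad f_j(y+2\pi n_j)=t_je^{-i\xi\cdot z_j}+O(\varepsilon),$$
and $\nabla f_j=O(\varepsilon)$ everywhere. Also
$$|t_j-1|^2+|t_je^{-i\xi\cdot z_j}-1|^2=1-\cos\xi\cdot z_j.$$
It follows that
$$\int_{\mathbb T}|\nabla v_0|^2=\varepsilon^2|Y|\big(\psi(\xi)+o(1)\big),\qquad\langle v_0\rangle=1+O(\varepsilon).\tag{8}$$

A smooth arc has zero $H^1$-capacity when $d\ge3$. Hence there are Lipschitz functions $\zeta_j$, compactly supported in $U_j$ and equal to 1 near $\Gamma_j$, with arbitrarily small $H^1$ norm. Put $v_1=v_0+\zeta_j(f_j-v_0)$ on $U_j$, repeat this modification periodically, and put $v_1=v_0$ elsewhere.

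For fixed $\varepsilon$, the $W^{1,\infty}$ norms of $f_j-v_0$ are bounded uniformly in $\xi\in Z_\varepsilon$. We can therefore choose the $\zeta_j$ independently of $\xi$ so that $\|v_1-v_0\|_{H^1(\mathbb T)}\le\varepsilon^2$. Then $v_1$ also satisfies (8). Moreover, $v_1=f_j$ on a neighbourhood of $K_j$ in $U_j$ that does not depend on $\xi$.

**Step 3: the medium and the upper bound.** Inside that neighbourhood, choose a smooth connected open set $\Omega_j\supset K_j$ with $|\Omega_j|\le2|K_j|$. Let $\omega$ be the projection of $\bigcup_j\Omega_j$ to $\mathbb T$. Its volume tends to zero.

By the Poincaré and trace inequalities, we can choose $\beta_\varepsilon$ so large that
$$\frac1{|\partial B_j^\pm|}\int_{\partial B_j^\pm}|u-u_{\Omega_j}|^2\le(\beta_\varepsilon-1)\int_{\Omega_j}|\nabla u|^2\qquad(u\in H^1(\Omega_j))\tag{9}$$
for all $j$ and both signs. Here $u_{\Omega_j}$ is the mean of $u$ over $\Omega_j$. This defines $a^\varepsilon$.

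Since $(\nabla+i\theta)v_1=0$ on $\omega$, testing (7) with $v_1/\langle v_1\rangle$ gives $\phi_{a^\varepsilon}\le\psi+o(1)$.

**Step 4: the lower bound.** Let $v$ minimize (7). By Step 3, the minimum is $O(\varepsilon^2)$. By the Poincaré and trace inequalities on $\mathbb T$, the mean of $v$ on each fixed sphere $\partial B(y_j^\pm,\rho)$ is $1+O(\varepsilon)$.

Let $s_j^\pm$ be the mean of $v$ on $\partial B_j^\pm$. Spherical averaging decreases the Dirichlet integral on an annulus. The capacity formula therefore gives
$$\phi_{a^\varepsilon}(\xi)\ge\sum_{j,\pm}c_j\,|s_j^\pm-1+O(\varepsilon)|^2.\tag{10}$$
In particular, $s_j^\pm=O(1)$.

Apply (9) to $u=e^{i\theta\cdot y}v$, and put $\tau_j=u_{\Omega_j}$. The right side of (9) is $O(\varepsilon^2)$, so
$$s_j^-=\tau_j+O\big(\varepsilon(1+|\tau_j|)\big),\qquad s_j^+=\tau_je^{-i\xi\cdot z_j}+O\big(\varepsilon(1+|\tau_j|)\big).$$
Thus $\tau_j=O(1)$. Finally,
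$$|\tau_j-1|^2+|\tau_j-e^{i\xi\cdot z_j}|^2\ge\tfrac12|1-e^{i\xi\cdot z_j}|^2=1-\cos\xi\cdot z_j.$$
So (10) yields $\phi_{a^\varepsilon}\ge\psi-O(\varepsilon)$. ∎

## 5. The classification

### Proof of Theorem 2

**(c) ⇒ (a)** is immediate.

**(a) ⇒ (b).** Every fixed $\xi$ eventually lies in $Z_{\varepsilon_n}$. So the symbols $m_n=|\xi|^2+\psi_n$ given by Theorem 1(i) converge pointwise to $m$.

Since $m_n\ge|\xi|^2$, the convergence $R(m_n)\to R(m)$ is uniform on each set $\eta+\mathbb Z^d$. The band estimate of Theorem 1(i) then gives $\lambda_j^{a_n}(\eta)\to\Lambda_j[m](\eta)$, which is the last assertion of the theorem.

**(b) ⇒ (c).** Let $\psi_n\to\psi$ with $\psi_n\in\mathcal N$, and apply Theorem 1(ii) to each $\psi_n$. Choose integers $N_1<N_2<\cdots$ such that the $n$-th family has error and volume fraction at most $1/n$ whenever $1/\varepsilon\ge N_n$. Use that family for $N_n\le1/\varepsilon<N_{n+1}$.

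From now on, assume that $m$ is finite on a set of positive measure.

**(b) ⇒ (e).** Let $\psi_n\to\psi$, with associated measures $\nu_n$. For some $M$, the set $F=\{\sup_n\psi_n\le M\}$ has positive measure. By Steinhaus's theorem, $F-F$ contains a ball about 0. The function
$$\sqrt{2\psi_n(\xi)}=\|1-e^{i\xi\cdot z}\|_{L^2(\nu_n)}$$
is even and subadditive. Hence
$$\psi_n(\xi)\le C(1+|\xi|^2)\quad\text{for all }n,\xi.\tag{11}$$
Now (e) follows from Fubini's theorem and dominated convergence.

**(e) ⇒ (b).** We use a separation argument familiar from the theory of Baire-one functions [OR]. Choose continuous $f_k\to\psi$ pointwise. After truncation by a continuous majorant of $|\psi|$, they are locally uniformly bounded.

We claim that $\mathcal N$ and $\operatorname{conv}\{f_k:k\ge n\}$ are at distance zero in $C(\overline B(0,n))$. Otherwise, the Hahn–Banach theorem gives a real measure $\sigma$ on that ball with
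$$\sup_{h\in\mathcal N}\int h\,d\sigma<\inf_{k\ge n}\int f_k\,d\sigma.$$
The left side is zero because $\mathcal N$ is a cone. Dominated convergence then gives $\int\psi\,d\sigma>0$, contradicting (e).

So we can choose $\psi_n\in\mathcal N$ within $1/n$, on $\overline B(0,n)$, of a convex combination of the $f_k$, $k\ge n$. Then $\psi_n\to\psi$ pointwise.

**(b) ⇒ (d).** Averaging (11) over the unit ball shows that the measures $\min(1,|z|^2)\nu_n$ have bounded mass. Along a subsequence, they converge weakly on $\mathbb R^d\cup\{\infty\}$. Let $\gamma$ be the mass of the limit at $\infty$.

If $T_n\to\infty$ slowly enough, then $\gamma_n:=\nu_n(|z|>T_n)\to\gamma$, and the restrictions of $\min(1,|z|^2)\nu_n$ to $\{|z|\le T_n\}$ are tight. Put
$$\psi_n^0(\xi)=\int_{|z|\le T_n}(1-\cos\xi\cdot z)\,d\nu_n(z).$$
Tightness and the bound $|\nabla_\xi\cos\xi\cdot z|\le|\xi||z|^2$ make these functions locally equicontinuous. A subsequence converges locally uniformly to a continuous function $\psi^0$.

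For every $t>0$, the function $e^{-t\psi^0}$ is a continuous limit of real characteristic functions, so it is itself one. The Lévy–Khintchine formula gives
$$\psi^0(\xi)=Q^0\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,d\nu(z),$$
with $Q^0\ge0$ and $\nu$ as in (d). Set $Q=I+Q^0$.

If $\gamma=0$, then $\psi=\psi^0$ and any $\chi\in\mathcal X$ will do. If $\gamma>0$, let $P_n=\gamma_n^{-1}\nu_n|_{\{|z|>T_n\}}$. These probability measures leave every compact set, and
$$\int\cos(\xi\cdot z)\,dP_n=1-\frac{\psi_n(\xi)-\psi_n^0(\xi)}{\gamma_n}$$
converges for every $\xi$. Its limit $\chi\in\mathcal X$ gives (4).

**(d) ⇒ (b).** Write $(Q-I)\xi\cdot\xi$ as a sum of squares and use
$$(\xi\cdot z)^2=\lim_n2n^2\big(1-\cos(\xi\cdot z/n)\big).$$
Approximate $\nu$ by its restrictions to $\{|z|>1/n\}$. For the last term of (4), use the measures $\gamma P_n$. ∎

### Proof of Corollary 3

(i) For Lebesgue measure, this parallels the Riesz–Crum decomposition of measurable positive definite functions [Cr]. Clearly $|\chi|\le1$. Suppose that $\hat\sigma(x)=\int e^{ix\cdot\xi}d\sigma(\xi)$ vanishes at infinity. For every $x$,
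$$\int e^{ix\cdot\xi}\chi(\xi)\,d\sigma(\xi)=\lim_n\frac12\int\big(\hat\sigma(x+z)+\hat\sigma(x-z)\big)\,dP_n(z)=0.$$
By uniqueness of Fourier transforms, $\chi=0$ holds $\sigma$-almost everywhere. Gaussian measures and surface measures of spheres are admissible choices of $\sigma$.

(ii) We have $m=m_0$ on a dense set, while $m(0)=0$ and $m_0(0)=\gamma$. This proves the equivalences. If $q_{a_n}$ is bounded, (1) gives $m\le C|\xi|^2$, so $m$ is continuous at 0. Finally, $q_a\le\langle a\rangle$.

(iii) If $\psi$ satisfies (b) and is $\mathbb Z^d$-periodic, Theorem 2 provides media (3) with
$$\lambda_1^{a^\varepsilon}(\eta)\to\operatorname{dist}(\eta,\mathbb Z^d)^2+\psi(\eta)\quad\text{for all }\eta.$$
In the first three examples we take $\psi=1-\chi$.

For an integer $l\ge1$, the uniform measures on $2\pi l\{-n,\dots,n\}^d$ show that $1_{\mathbb Z^d/l}\in\mathcal X$. The case $l=1$ gives the first example.

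Mixing these measures shows that $\chi=\sum_{l\ge1}2^{-l}1_{\mathbb Z^d/l}\in\mathcal X$. This function is discontinuous exactly on $\mathbb Q^d$, which gives the second example.

For the third, take
$$\chi(\xi)=\prod_{j\ge1}\cos^2\big(\pi2^{j^2}\xi_1\big).$$
The $n$-th partial product is the characteristic function of a probability measure on $2\pi\mathbb Ze_1$. Its atoms have mass at most $2^{-n}$, because the sums $\sum_{j\le n}\pm2^{j^2}$ are distinct. Thus $\chi\in\mathcal X$. By (i), $\chi$ vanishes almost everywhere, so it is discontinuous wherever it is positive.

It is positive whenever $\xi_1\in[0,1)$ has binary digit zero at every position in $\bigcup_j(j^2,j^2+\sqrt j+1]$. These positions have density zero. Hence the set of such $\xi_1$ has Hausdorff dimension 1, by the mass distribution principle applied to independent uniform choices of the other digits. Its product with $\mathbb R^{d-1}$ has dimension $d$.

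For the fourth, take $\psi(\xi)=\sum_{j\ge1}2^{-j}(1-\cos(2\pi4^j\xi_1))\in\mathcal N$. This Weierstrass function is continuous and nowhere differentiable [H]. ∎

## 6. Proof of Theorem 4

We may assume that $\varepsilon$ is small in terms of $\Gamma$, since otherwise the estimate is trivial. Put
$$\ell=|\ln r|,\qquad K=\kappa\xi_3^2,\qquad\psi=\frac{\gamma_\varepsilon K}{\gamma_\varepsilon+K}\le\Gamma.$$
Note that $r\le1/\ell\le2\pi\Gamma\varepsilon^2$. By Lemmas 6 and 7, it suffices to show that $|\phi_a-\psi|\le C\varepsilon$ on $Z_\varepsilon$.

Averaging in $x_3$ does not increase $e_\xi$, so we may restrict to functions independent of $x_3$. Rescale to $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, with the cross-section $B_r$ centred at 0, and put $\theta=\varepsilon(\xi_1,\xi_2)$. Then
$$e_\xi[v]=\frac1{4\pi^2\varepsilon^2}\int_{\mathbb T^2}|\nabla v|^2+\frac{\kappa}{\varepsilon^2|B_r|}\int_{B_r}|(\nabla+i\theta)v|^2+\frac K{|B_r|}\int_{B_r}|v|^2.$$

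*Lower bound.* Suppose $\langle v\rangle=1$, and let $t$ be the mean of $v$ on $B_r$. Compare successively the means of $v$ on $B_r$, $\partial B_r$, $\partial B_1$ and $\mathbb T^2$.

The first and last differences are at most $C\|\nabla v\|_{L^2(\mathbb T^2)}$ by the Poincaré and trace inequalities. The first of these estimates is scale invariant. The middle difference is at most $\sqrt{\ell/2\pi}\,\|\nabla v\|_{L^2(\mathbb T^2)}$, by Cauchy–Schwarz in polar coordinates. Since $\ell^{-1/2}\le C\varepsilon$, we obtain
$$e_\xi[v]\ge(1+C\varepsilon)^{-2}\gamma_\varepsilon|1-t|^2+K|t|^2\ge(1+C\varepsilon)^{-2}\psi.$$

*Upper bound.* Let $W$ equal 1 on $B_r$, $\ell^{-1}\ln(1/|y|)$ on $B_1\setminus B_r$, and 0 elsewhere. Let $\Phi$ be a real vector field supported in $B_{2r}$, with $\Phi(y)=y$ on $B_r$ and $|\nabla\Phi|\le C$. Take
$$v=(1-\tau W)e^{-i\theta\cdot\Phi},\qquad\tau=\frac K{\gamma_\varepsilon+K}.$$
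The middle term of $e_\xi[v]$ vanishes, and
$$e_\xi[v]\le\gamma_\varepsilon\tau^2+K(1-\tau)^2+Cr^2|\xi|^2\le\psi+C\varepsilon^2.$$
Also $\langle v\rangle=1+O(\ell^{-1}+r^2)=1+O(\varepsilon^2)$. Normalizing $v$ gives $\phi_a\le\psi+C\varepsilon^2$. ∎

## 7. Proof of Theorem 5

We combine the maximum principle with a choice of good circles. This classical planar argument underlies the uniform convergence results of [BC, BBC, BV]. The additional point here is that the modulus of a Bloch wave oscillates only by $O(\mu)$, although the basic estimate for the wave itself is $O(\sqrt\mu)$.

By scaling, it suffices to prove (5) for $\varepsilon=1$. The left inequality is (1). Write $\mu=\mu_a(\xi)$. The right inequality is trivial when $\mu$ exceeds a fixed positive constant, so we assume that $\mu\le1$ is small. All constants below are absolute, and all discs are centred at 0. Note that $Y\subset B_{10}$.

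**Two standard estimates.** Let $f\in H^1_{\rm loc}(\mathbb R^2)$ be real and continuous. Integration in polar coordinates shows that each of the intervals $(10,20)$ and $(20,30)$ contains a radius $\rho$ with
$$\operatorname{osc}_{\partial B_\rho}f\le C\|\nabla f\|_{L^2(B_{30})}.\tag{12}$$
If moreover $-\operatorname{div}(a\nabla f)=F$, then for every $\rho\le30$,
$$\operatorname{osc}_{B_\rho}f\le\operatorname{osc}_{\partial B_\rho}f+C\|F\|_{L^2(B_{30})}.\tag{13}$$

We check that (13) uses only $a\ge I$. For $t>\max_{\partial B_\rho}f$, let $A_t=\{f>t\}\cap B_\rho$. Testing with $(f-t)_+$ and using the Sobolev inequality gives
$$\|(f-t)_+\|_{L^8(B_\rho)}\le C\|F\|_{L^2}|A_t|^{3/8}.$$
Thus $(t'-t)^8|A_{t'}|\le C\|F\|_{L^2}^8|A_t|^3$ for $t'>t$. Stampacchia's iteration yields $\max_{\overline B_\rho}f\le\max_{\partial B_\rho}f+C\|F\|_{L^2}$. The same argument for $-f$ completes the proof of (13).

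**Step 1: oscillation of the wave.** Let $u=e^{i\xi\cdot x}v$, where $v$ is a normalized ground state of $H_\xi$. Then $-\operatorname{div}(a\nabla u)=\mu u$ in $\mathbb R^2$, and $u$ is continuous by the De Giorgi–Nash theorem. The functions $w=|u|^2$ and $a\nabla u\cdot\nabla\bar u$ are periodic, with means 1 and $\mu$.

Apply (12) and (13) to the real and imaginary parts of $u$, with radii in $(20,30)$. With $u_0=u(0)$, we get
$$|u-u_0|\le C\sqrt\mu\ \text{ on }B_{20},\qquad|u_0|\le C.\tag{14}$$

**Step 2: oscillation of the modulus.** Put $M=\operatorname{osc}w$, so that $|w-1|\le M$. Test the eigenvalue equation with $(w-1)u$ and take real parts. This gives
$$\tfrac12\langle a\nabla w\cdot\nabla w\rangle=\big\langle(w-1)(\mu w-a\nabla u\cdot\nabla\bar u)\big\rangle\le2\mu M.$$
By (12), there is $\rho\in(10,20)$ with $\operatorname{osc}_{\partial B_\rho}w\le C\sqrt{\mu M}$.

Now let $f=2\operatorname{Re}(\bar u_0u)-|u_0|^2$. By (14),
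$$0\le w-f=|u-u_0|^2\le C\mu\quad\text{on }B_{20}.$$
Moreover, $-\operatorname{div}(a\nabla f)=2\mu\operatorname{Re}(\bar u_0u)$, whose $L^2(B_{30})$ norm is at most $C\mu$. Applying (13) to $f$, we obtain
$$M\le\operatorname{osc}_{B_\rho}f+C\mu\le\operatorname{osc}_{\partial B_\rho}w+C\mu\le C\sqrt{\mu M}+C\mu.$$
Therefore $M\le C_1\mu$ for an absolute constant $C_1$.

**Step 3: the phase.** Assume that $\mu<\min(\frac18,\frac1{2C_1})$. Then $w\ge1-C_1\mu>\frac12$. Hence $u=\sqrt w\,e^{i\vartheta}$ for a real continuous function $\vartheta\in H^1_{\rm loc}(\mathbb R^2)$. By quasi-periodicity of $u$, the function $\vartheta-(\xi+k)\cdot x$ is periodic for some $k\in\mathbb Z^2$. Consequently
$$\mu\ge\langle w\,a\nabla\vartheta\cdot\nabla\vartheta\rangle\ge(1-C_1\mu)\,q_a(\xi+k)\cdot(\xi+k).$$
If $k\ne0$, then $|\xi+k|\ge\frac12$ and the right side is at least $\frac18$, a contradiction. So $k=0$. Dividing by $\mu\,q_a\xi\cdot\xi$ proves (5).

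**Consequences.** Return to general $\varepsilon$. By (5), $\operatorname{err}(a,q_a\xi\cdot\xi)\le C\varepsilon^2$, and Lemma 6 gives the band and resolvent estimates. For small $\eta$, (1) and (6) give $\lambda_1^a(\eta)=\mu_a(\eta)$. Then (5) yields
$$0\le q_a\eta\cdot\eta-\lambda_1^a(\eta)\le C\varepsilon^2(q_a\eta\cdot\eta)^2.$$
Comparing fourth-order terms proves the bound on $\mathbb D_a$. ∎
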